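# A two-term boundary expansion of the Kobayashi–Royden metric in almost complex manifolds, with optimal remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D=\{\rho<0\}$ be strictly pseudoconvex near a boundary point, in an almost complex manifold $(M,J)$ of any dimension. We prove that the square of the Kobayashi–Royden metric differs from the Levi form of $-\log(-\rho)$ by a bounded amount when $J\in C^{2,1}$ and $\rho\in C^{3,1}$. No local formula can be more accurate. For lower Hölder regularity we find the optimal remainder, including its dependence on the direction. Both singular terms of the expansion remain valid for $J\in C^1$ and $\rho\in C^2$.

## 1. Introduction

Let $\Delta$ be the unit disc. A $J$-disc is a $C^1$ map $f$ of a complex variable $\zeta=x+iy$ with $f_y=J(f)f_x$. The Kobayashi–Royden metric of an open set $D\subset M$ is
$$K_D(p,v)=\inf\{1/\lambda:\ \lambda>0,\ f:\Delta\to D\text{ a $J$-disc},\ f(0)=p,\ f_x(0)=\lambda v\}.$$
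Fix a Riemannian norm $|\cdot|$ on $M$. For a real $C^2$ function $u$, put $d^cu=-du\circ J$ and
$$\partial u(v)=\tfrac12\big(du(v)-i\,du(Jv)\big),\qquad Lu(p,v)=\tfrac14\,dd^cu_p(v,Jv).$$
For a defining function $\rho$ of $D$, write $\delta=|\rho(p)|$ and
$$g_\rho(p,v)=L\big(-\log(-\rho)\big)(p,v)=\frac{|\partial\rho(v)|^2}{\delta^2}+\frac{L\rho(p,v)}{\delta}.$$

### Previous results

Gaussier and Sukhov [GS] proved that $K_D^2\ge c\,g_\rho$ for some $c>0$ when $J$ is smooth, $D$ is relatively compact, and $\rho$ is strictly plurisubharmonic near $\bar D$. Ivashkovich and Rosay [IR] obtained similar estimates for $J\in C^1$.

In arbitrary dimension, the best estimate I know of is the two-sided bound $C^{-1}g_\rho\le K_D^2\le Cg_\rho$, as used in [BG]. In real dimension four, for smooth data, Bertrand [B, Theorem A] determined $K_D$ up to a factor $1+O(\delta^{s_0})$, for some $s_0>0$.

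For domains in $\mathbb C^n$, Graham [G] found the leading asymptotics. Quantitative versions are due to Ma [M], Balogh and Bonk [BB], and Fornæss and Nikolov [FN]. For $C^\infty$ boundaries, Fu [F] gave an expansion of $K_D$ with remainder $O(|v|)$.

### New results

For $0\le s\le2$, let $C^{j+s}$ mean $C^j$ if $s=0$, $C^{j,s}$ if $0<s\le1$, and $C^{j+1,s-1}$ if $1<s\le2$.

For $s>0$ put $\omega(t)=t^s$. For $s=0$, let $\omega$ be a concave increasing function on $[0,\infty)$, with $\omega(0+)=0$, that majorizes $t$ and the moduli of continuity of $DJ$ and $D^2\rho$ in a chart.

**Theorem 1.** *Let $0\le s\le 2$ and $J\in C^{1+s}$. Let $D\subset M$ be any domain, and let $\rho\in C^{2+s}$ be a local defining function of $D$ at $q\in\partial D$. Assume that $L\rho(q,v)>0$ whenever $v\neq0$ and $\partial\rho(v)=0$. Then there is a constant $C$ such that, for all $p\in D$ near $q$ and all $v\in T_pM\setminus\{0\}$,*
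$$\big|K_D(p,v)^2-g_\rho(p,v)\big|\le C\,E_s\,|v|^2 .$$
*Here $R=\big(\delta+|\partial\rho(v)|^2/|v|^2\big)^{1/2}$ and*
$$E_s=\begin{cases}R^{s-2},&1<s\le2,\\ R^{-1}\log(2R^2/\delta),&s=1,\\ \delta^{s-1}R^{-s},&0<s<1,\\ \omega(\sqrt\delta)/\delta,&s=0.\end{cases}$$

In particular, for $J\in C^{2,1}$ and $\rho\in C^{3,1}$,
$$K_D(p,v)^2=\frac{|\partial\rho(v)|^2}{\delta^2}+\frac{L\rho(p,v)}{\delta}+O(|v|^2).\tag{1.1}$$
For $J\in C^1$ and $\rho\in C^2$, the same formula holds with remainder $o(|v|^2/\delta)$, uniformly in $v$. If $D$ is relatively compact and strictly pseudoconvex, these statements hold uniformly near $\partial D$, by compactness.

**Theorem 2 (optimality).**

(a) *Let $0<s\le2$ and $n\geq 2$. Let $\rho=|z|^2-1+|z_1|^{2+s}$ on $\mathbb C^n$, $D=\{\rho<0\}$, and $p=(0,\dots,0,\sqrt{1-\delta})$. For small $\delta$ and all unit vectors $v$ with $|v_1|\ge\frac12$,*
$$K_D(p,v)^2-g_\rho(p,v)\ge E_s/C.$$
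*These vectors realize every value of $R$ in $[\sqrt\delta,\frac12]$.*

(b) *Even for real analytic data, no expression depending only on $(p,v)$ and the germ of $(D,J)$ at $q$ approximates $K_D^2$ with remainder $o(|v|^2)$ in general.*

Theorem 1 improves on the earlier results as follows.

- Under weaker hypotheses than those of [GS], it gives $K_D^2/g_\rho\to1$ in every dimension, and it identifies the second term of the expansion.
- For smooth data the relative error is $O(\delta^2/R^2)$. This is $O(\delta)$ in all directions and $O(\delta^2)$ in directions transverse to the complex tangent space. So the result also improves [B] in dimension four.
- Formula (1.1) gives $K_D=\sqrt{g_\rho}+O(\sqrt\delta\,|v|)$, a smaller remainder than that of [F] even in $\mathbb C^n$.

### Method

Both bounds come from a formula for the boundary mean of $|1-c\zeta|^2\,\rho\circ f$, where $f$ is a $J$-disc. The weight is the multiplier of Lempert's stationary discs [L] in the ball. The formula contains a positive energy term. A weighted Hardy inequality shows that this term absorbs the errors, up to the stated remainder. We also need a localization principle with error $O(\delta^2)$.

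## 2. Normalizations

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $p$, of $v$, of the disc considered, and of the parameter $c$ introduced below. We write $A\asymp B$ if $A\lesssim B\lesssim A$. The point $p$ is always close to $q$. We abbreviate "$J$-plurisubharmonic" to psh.

For $J\in C^1$, $u\in C^2$ and a $J$-disc $f$, one has
$$(u\circ f)_\zeta=\partial u(f_x),\qquad (u\circ f)_{\zeta\bar\zeta}=Lu(f,f_x),\tag{2.1}$$
the second identity in the sense of distributions [IR, Lemma 1.2]. Applied to coordinate functions, it shows that the Laplacian of $f$ is continuous. Hence $f\in W^{2,m}_{\rm loc}$ for all $m<\infty$.

For large $B$, the function $(e^{B\rho}-1)/B$ is strictly psh near $q$. It has the form $\rho e^{\chi(\rho)}$ with $\chi$ smooth. Using it in place of $\rho$ changes $g_\rho$ by $O(|v|^2)$, and changes $\delta$, $R$, $E_s$ by bounded factors. Since $E_s\gtrsim1$, we may assume that **$\rho$ is strictly psh** near the closure of a coordinate ball $U$ centred at $q$.

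The form $L\rho(p,\cdot)$ is $J(p)$-invariant. So to each $p\in U$ we can attach affine coordinates $z\in\mathbb C^n$ in which
$$p=0,\qquad J(0)=i,\qquad L\rho(0,w)=|w|^2 .$$
These coordinate changes and their inverses are uniformly bounded, so we may use this norm in Theorem 1.

By complex homogeneity, assume $|v|=1$ and $\partial\rho(v)=-a$ with $a\ge0$. Put
$$R^2=\delta+a^2,\qquad \sigma=\delta/R,\qquad \kappa=\delta/R^2\le1,\qquad g=g_\rho(p,v)=\sigma^{-2}.$$

### The remainder

We have $\omega(Ct)\le C^2\omega(t)$ for $C\ge1$. Let $\omega_1=\omega$ if $s\le1$, and $\omega_1(t)=t$ if $s>1$. The moduli of continuity of $DJ$ and $D^2\rho$ are $\lesssim\omega_1$. On bounded intervals, $t^2\lesssim\omega_1(t)^2\lesssim\omega(t)$.

Define
$$\Omega(\lambda,y)=\int_0^1\omega\Big(\frac{\lambda}{x+y}\Big)dx,\qquad \Omega=\Omega(\sigma,\kappa).$$
Changing $\lambda$ and $y$ by bounded factors changes $\Omega(\lambda,y)$ by a bounded factor.

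For $s>0$, direct integration gives $\Omega\asymp\delta E_s$. For $s=0$, the bound $\sigma/(x+\kappa)\le\frac12\sqrt{\delta/x}$ and Jensen's inequality give $\Omega\le\omega(\sqrt\delta)$. Restricting the integral to $[0,\kappa]$ gives a lower bound. In all cases,
$$\delta\lesssim\kappa\,\omega(R)\lesssim\Omega\lesssim\omega(\sqrt\delta).\tag{2.2}$$
It therefore suffices to prove
$$|K_D(p,v)^2-g|\lesssim\Omega/\delta.\tag{2.3}$$

We shall use the polynomial
$$\Pi(\lambda,c)=\lambda^2+2ac\lambda-\delta(1+c^2)=\delta(\lambda^2g-1)-\delta\,(c-a\lambda/\delta)^2.\tag{2.4}$$

### A coframe

The next lemma is a form of the usual normal frame of Hermitian geometry.

**Lemma 3.** *On a ball of fixed radius about $z=0$ there is a $\mathbb C^n$-valued 1-form $\theta$, uniformly bounded in $C^1$, such that $\theta\circ J=i\theta$, $\theta_0=dz$, $|\theta_z(w)|\asymp|w|$, and*
$$\big|L\rho(z,w)-|\theta_z(w)|^2\big|\lesssim\omega(|z|)\,|w|^2 .$$
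*If $s>1$, then also $|d\theta_z(w,Jw)|\lesssim|z|\,|w|^2$.*

*Proof.* For $s\le1$, take $\theta=\theta'$, where $\theta'=\frac12(dz-i\,dz\circ J)$.

For $s>1$, take $\theta=(I+P_1(z)+P_2(z))\theta'$, where the matrix $P_1$ is complex linear in $z$ and $P_2$ is antilinear. Then
$$d\theta_0(w,iw)=d\theta'_0(w,iw)+2iP_2(w)w.$$
The quadratic map $w\mapsto d\theta'_0(w,iw)$ is invariant under $w\mapsto iw$, so it has the form $\sum b_{jk}w_j\bar w_k$. Choose $P_2$ to cancel it.

Now write $L\rho=\langle H\theta,\theta\rangle$, where $H$ is Hermitian, of class $C^{1,s-1}$, and $H(0)=I$. When $P_1=0$, the linear part of $H$ is $H_1(z)+H_1(z)^*$ with $H_1$ complex linear. The choice $P_1=H_1$ removes this linear part. Since $\theta$ is bounded in $C^2$, Taylor's formula gives both estimates. ∎

For a $J$-disc $f$ on $\Delta$ with values in this ball, put $r=|\zeta|$ and
$$\psi=\rho\circ f,\qquad Y=\theta_f(f_x),\qquad \beta=|f|+(1-r)|Y|.$$
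Then $|Y|\asymp|\nabla f|$ and $f^*\theta=Y\,d\zeta$. Exterior differentiation gives $2iY_{\bar\zeta}=d\theta(f_x,Jf_x)$. Hence, whenever $\beta\lesssim1$,
$$\big|\psi_{\zeta\bar\zeta}-|Y|^2\big|\lesssim\omega(\beta)|Y|^2,\qquad |Y_{\bar\zeta}|\lesssim|Y|^2,\qquad (1-r)|Y_{\bar\zeta}|\lesssim\omega(\beta)|Y|.\tag{2.5}$$
For the last estimate, note that its left side is $\lesssim\beta|Y|$ if $s\le1$, and $\lesssim\beta^2|Y|$ if $s>1$.

## 3. Localization to second order

We use Sibony's method [S], as in [GS], together with Chirka's lemma [IR, Lemma 1.4 and its proof]. That lemma says that $\log|z|+|z|$ is psh on the unit ball if $J(0)=i$ and $\|J-i\|_{C^1}$ is small enough.

Consequently, after shrinking $U$, there is $B$ such that
$$h_{p'}=\log|z|+B|z|\qquad(z\text{ the coordinates attached to }p')$$
is psh on $U$ for every $p'\in U$.

Let $f$ be a $J$-disc on $\Delta$ with $f(0)=p'$. Suppose that $u$ is psh, that $u\circ f\le A$, and that $u=\log|z|+A'+o(1)$ at $p'$. The maximum principle for $u\circ f-\log|\zeta|$ gives
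$$|f_x(0)|\le e^{A-A'}.\tag{3.1}$$
Taking $u=h_{p'}$ and composing with automorphisms of $\Delta$, we get
$$(1-r)|\nabla f|\lesssim\operatorname{diam}f(\Delta)\qquad\text{if }f(\Delta)\subset U.\tag{3.2}$$

The next proposition is a second-order version of the localization principle of Forstnerič and Rosay [FR].

**Proposition 4.** *For every neighbourhood $U_1$ of $q$ there is $C$ such that, for $p\in D$ near $q$,*
$$K_D(p,v)\ge e^{-C\delta^2}K_{D\cap U_1}(p,v).$$

*Proof.* Use fixed coordinates $y$ with $q=0$ and $U=\{|y|<1\}$. Choose $b>0$ so that $\rho-b|y-p'|^2$ is strictly psh on $\bar U$ for all $p'\in U$. For $|p'|\le\frac14$, set
$$\phi_{p'}=\max\big(\rho-b|y-p'|^2,\,-b/4\big)\ \text{ on }D\cap U,\qquad \phi_{p'}=-b/4\ \text{ on }D\setminus U.$$
This function is negative and psh on $D$.

Choose a small $r_1$ such that $\phi_q=\rho-b|y|^2$ on $D\cap\{|y|\le3r_1\}$. Let $\chi$ be a cutoff function equal to $1$ on $\{|y|\le2r_1\}$ and supported in $\{|y|<3r_1\}$. For large $B'$ and all $|p'|\le r_1$, the functions
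$$u_{p'}=\chi h_{p'}+B'\phi_q$$
are psh on $D$ and uniformly bounded above. By (3.1), every $J$-disc $f:\Delta\to D$ satisfies
$$(1-|\zeta|)|\nabla f(\zeta)|\lesssim1\qquad\text{whenever } f(\zeta)\in\{|y|\le r_1\}.\tag{3.3}$$

Let $D'=\{u_q<-T\}\subset D$, with $T$ so large that $D'\subset U_1\cap\{|y|<r_1/2\}$. Then $D'\supset D\cap\{|y|<3r_2\}$ for some $r_2>0$.

Let $|p|<r_2$, and let $f:\Delta\to D$ be a $J$-disc with $f(0)=p$. Let $S$ be the component of $f^{-1}(D')$ containing $0$. By the maximum principle, $S$ is simply connected.

Suppose $\zeta_0\in\partial S\cap\Delta$. Then $3r_2\le|f(\zeta_0)|\le r_1/2$. By (3.3), we have $2r_2\le|f|\le r_1$ on a disc about $\zeta_0$ of radius $\asymp1-|\zeta_0|$. On that disc, $\phi_p\circ f\le-br_2^2$. Since $\phi_p(p)\geq-\delta$, the mean value inequality on the circle $|\zeta|=|\zeta_0|$ gives $1-|\zeta_0|\lesssim\delta$. Hence, for small $\delta$ and a suitable $C$,
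$$\log|\zeta_0|\ge C\delta\,\phi_p(f(\zeta_0))\qquad(\zeta_0\in\partial S\cap\Delta).\tag{3.4}$$

Let $\varphi:\Delta\to S$ be the Riemann map with $\varphi(0)=0$ and $\varphi'(0)>0$. The subharmonic function
$$C\delta\,\phi_p\circ f\circ\varphi-\log|\varphi(\zeta)/\zeta|$$
has upper limit at most $0$ as $|\zeta|\to1$. This follows from (3.4) when $\varphi(\zeta)$ tends to a point of $\Delta$, and from $\phi_p<0$ when it tends to $\partial\Delta$. Evaluating at $0$ gives $\varphi'(0)\ge e^{-C\delta^2}$. Since $f\circ\varphi$ maps into $D\cap U_1$, the proposition follows. ∎

## 4. Identities and inequalities on the disc

Let $\mathrm M[\cdot]$ denote the mean over $\partial\Delta$. Integrals with no indicated measure are area integrals over $\Delta$. For $0\le c<1$, put
$$\ell=1-c\zeta,\qquad W=|\ell|^2,\qquad t=r^2,\qquad d\nu=\frac{1-r}{rW}\,dA .$$
We have $1-r\le|\ell|$ and $|\ell|\asymp(1-c)+|1-\zeta|$. On $r\le\frac12$, we have $|\ell|\asymp1$ and $\nu$ has bounded mass. On $r\ge\frac12$, we have $d\nu\lesssim dA/|\ell|$. Polar coordinates centred at $1$ therefore give
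$$\int\omega\Big(\frac\lambda{|\ell|}\Big)d\nu\lesssim\Omega(\lambda,1-c),\qquad\int\Big(\frac{1-c}{|\ell|}\Big)^{3/2}d\nu\lesssim1-c.\tag{4.1}$$

On $0<r<1$, define
$$G=\frac1\pi\Big[(1+t)\log\frac1t-2(1-t)\Big],\qquad \Gamma=\frac GW,\qquad k=\Gamma_{\zeta\bar\zeta}.$$
As a function of $t$, $G$ satisfies $G(1)=G'(1)=0$ and $\pi G''=(1-t)/t^2$. In the sense of distributions,
$$G_{\zeta\bar\zeta}=\tfrac1\pi\log\tfrac1t-[0],\tag{4.2}$$
where $[0]$ is the unit mass at the origin. Since $|\nabla^jW^{-1}|\lesssim(1-r)^{-j}W^{-1}$ for $j=1,2$, we obtain
$$\Gamma\gtrsim\frac{(1-r)^3}{W},\qquad\Big(|k|+\frac{|\nabla\Gamma|}{1-r}+\frac{\Gamma}{(1-r)^2}\Big)dA\lesssim d\nu.\tag{4.3}$$

**Lemma 5.** *Let $\psi\in W^{2,4}(\Delta,\mathbb R)$, $Z\in W^{1,4}(\Delta,\mathbb C^n)$ and $Z_0=Z(0)$. Then*
$$\mathrm M[W\psi]=(1+c^2)\psi(0)-2c\operatorname{Re}\psi_\zeta(0)+\int kW^2\psi_{\zeta\bar\zeta},\tag{4.4}$$
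$$\int k|Z|^2=|Z_0|^2+\int\Gamma\big(|Z_\zeta|^2-|Z_{\bar\zeta}|^2\big)-2\operatorname{Re}\int\Gamma_\zeta\langle Z_{\bar\zeta},Z\rangle,\tag{4.5}$$
$$\int k|Z|^2=|Z_0|^2+\int k|Z-Z_0|^2-2\operatorname{Re}\int\Gamma_\zeta\langle Z_{\bar\zeta},Z_0\rangle.\tag{4.6}$$

*Proof.* We have $k,\nabla\Gamma\in L^{4/3}$ and $\Gamma\in L^2$. By density, we may assume that $\psi$ and $Z$ are smooth on $\bar\Delta$.

The function $\Gamma$ vanishes to third order on the circle, and $W(0)=1$. So (4.2) gives, for smooth $F$,
$$\int kF=F(0)+\int\Gamma F_{\zeta\bar\zeta}=F(0)-\int\Gamma_\zeta F_{\bar\zeta}.\tag{4.7}$$
Similarly, (4.2) and Green's formula give Pizzetti's formula with remainder:
$$\mathrm M[F]=F(0)+F_{\zeta\bar\zeta}(0)+\int G\,F_{\zeta\zeta\bar\zeta\bar\zeta}.$$

Apply the latter to $F=W\psi$. Since $\ell$ is affine, $(\ell\psi)_{\zeta\zeta}=\ell^{-1}(\ell^2\psi_\zeta)_\zeta$. Together with the conjugate identity, this gives
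$$(W\psi)_{\zeta\zeta\bar\zeta\bar\zeta}=W^{-1}\big(W^2\psi_{\zeta\bar\zeta}\big)_{\zeta\bar\zeta}.$$
Now (4.7), with $F=W^2\psi_{\zeta\bar\zeta}$, yields (4.4).

For (4.5), apply (4.7) to $F=|Z|^2$ and use
$$(|Z|^2)_{\zeta\bar\zeta}=|Z_\zeta|^2-|Z_{\bar\zeta}|^2+2\operatorname{Re}\,\partial_\zeta\langle Z_{\bar\zeta},Z\rangle .$$
For (4.6), apply (4.7) to $F=1$ and to $F=\langle Z-Z_0,Z_0\rangle$. ∎

Let $\Delta'=\{r<0.9\}$.

**Lemma 6.** *Uniformly in $c\in[0,1)$, every $F\in W^{1,2}(\Delta,\mathbb C^n)$ satisfies*
$$\int|F|^2\,\frac{1-r}{W}\lesssim\int|\nabla F|^2\,\frac{(1-r)^3}{W}+\int_{\Delta'}|F|^2 .$$

*Proof.* Identify vector fields with complex functions, so that $\operatorname{div}V=2\operatorname{Re}V_\zeta$. Put
$$V_1=(1-t)^2\frac{c\,\ell}{|\ell|^3},\qquad V_2=(1-t)^2\frac{\zeta}{W},\qquad V_3=(1-t)^2\zeta .$$
Using $2c\operatorname{Re}(\bar\zeta\ell)=1-c^2t-W$, we compute
$$\begin{aligned}
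-\operatorname{div}V_1&=\frac{1-t}{|\ell|^3}\big[2(1-c^2t)-2W-c^2(1-t)\big]\ \ge\ \frac{(1-t)^2}{|\ell|^3}-\frac{2(1-t)}{|\ell|},\\
-\operatorname{div}V_2&=\frac{4t(1-t)}W-\frac{2(1-t)^2}{W}\operatorname{Re}\frac1\ell\ \ge\ \frac{4t(1-t)}W-\frac{2(1-t)^2}{|\ell|^3},\\
-\operatorname{div}V_3&=(1-t)(6t-2).
\end{aligned}$$
Let $V=2V_1+V_2+2V_3$. Since $4/|\ell|\le W^{-1}+4$,
$$-\operatorname{div}V\ge(1-t)\Big[\frac{4t-1}{W}+12t-8\Big].$$
The right side is at least $(1-t)/W$ for $t\ge2/3$, and it is uniformly bounded for $t\le2/3$. Also $|V|\lesssim(1-t)^2/W$. The lemma follows from
$$-\int|F|^2\operatorname{div}V=\int V\cdot\nabla|F|^2$$
and the Cauchy–Schwarz inequality. ∎

## 5. The lower bound

**Proposition 7.** *There is $\varepsilon>0$ with the following property. Let $f$ be a $J$-disc defined near $\bar\Delta$, with $|f|\le\varepsilon$, $f(0)=0$ and $f_x(0)=\lambda v$, where $\lambda>0$. Then, for every $c\in[0,1)$,*
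$$\Pi(\lambda,c)\le \mathrm M[W\,\rho\circ f]+C\lambda^2\,\Omega(\lambda,1-c).$$

*Proof.* The constants in this proof do not depend on $\varepsilon$. By (3.2), $\beta\le C_0\varepsilon$. Put $\eta=\omega(C_0\varepsilon)$ and
$$Z=\ell^2Y,\qquad Z_0=Z(0)=\lambda v,\qquad X=Z-Z_0 .$$
Define
$$\mathcal E=\int\Gamma\big(|Z_\zeta|^2+|Z_{\bar\zeta}|^2\big),\qquad N=\int|X|^2d\nu,\qquad I=\int\omega(\beta)|Z|^2d\nu .$$
By (2.5) and (4.3), each of the integrals
$$\int|k|\,\big|W^2\psi_{\zeta\bar\zeta}-|Z|^2\big|,\qquad\int\Gamma|Z_{\bar\zeta}|^2,\qquad\int|\nabla\Gamma|\,|Z_{\bar\zeta}|\,|Z|$$
is $\lesssim I$. Since $\psi(0)=-\delta$ and $\psi_\zeta(0)=-a\lambda$, identities (4.4) and (4.5) give
$$\mathrm M[W\psi]\ge\Pi(\lambda,c)+\mathcal E-CI.\tag{5.1}$$

*Step 1: $N\lesssim\mathcal E+\lambda^4$.*

On $\Delta'$ we have $|\ell|\asymp1$ and $|Z|\lesssim\varepsilon$. So there
$$|Z_{\bar\zeta}|\lesssim|Z|^2\lesssim\lambda^2+\varepsilon|X|.$$
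Let $\|\cdot\|$ be the norm of $L^6(\Delta')$, and let $Z_*$ be the mean of $Z$ on $\Delta'$. The Poincaré–Sobolev inequality gives $\|Z-Z_*\|\lesssim\mathcal E^{1/2}$. The Cauchy–Pompeiu formula, applied to $Z-Z_*$ times a cutoff function, gives
$$|Z_0-Z_*|\lesssim\|Z-Z_*\|+\|Z_{\bar\zeta}\|.$$
Thus $\|X\|\lesssim\mathcal E^{1/2}+\lambda^2+\varepsilon\|X\|$. For small $\varepsilon$, it follows that $\|X\|^2\lesssim\mathcal E+\lambda^4$.

Since $1/r\in L^{3/2}$, Hölder's inequality now bounds the part of $N$ over $\Delta'$. Lemma 6 and (4.3) bound the rest.

*Step 2: $I\lesssim\lambda^2\Omega(\lambda,1-c)+\eta N$.*

First,
$$I\le2\eta N+2\lambda^2\int\omega(\beta)\,d\nu .$$
Put $Y_1=|X|/W$, so that $|Y|\le\lambda/W+Y_1$. Along a radius, $|\ell(ue^{i\vartheta})|\asymp(1-u)+|\ell(e^{i\vartheta})|$. Hence
$$\int_0^r \frac{du}{W(ue^{i\vartheta})}\lesssim\frac1{|\ell(re^{i\vartheta})|}.$$
Integrating $|\nabla f|\lesssim|Y|$ along radii, we obtain
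$$\beta\lesssim\frac\lambda{|\ell|}+\beta_1,\qquad\text{where }\ \beta_1(re^{i\vartheta})=\int_0^rY_1(ue^{i\vartheta})\,du+(1-r)Y_1(re^{i\vartheta}).$$

For $H(0)=0$, integration by parts and the Cauchy–Schwarz inequality give Hardy's inequality
$$\int_0^1H^2(1-r)\,dr\le\int_0^1(H')^2(1-r)^3\,dr.$$
Since $W\,d\nu=(1-r)\,dr\,d\vartheta$ and $(1-r)^2\le W$, it follows that
$$\int\beta_1^2\,W\,d\nu\lesssim\iint\frac{|X|^2}{W^2}(1-r)^3\,dr\,d\vartheta\le N.$$

Where $\beta_1\le\lambda/|\ell|$, we have $\omega(\beta)\lesssim\omega(\lambda/|\ell|)$. Elsewhere $\lambda^2\le\beta_1^2W$. Thus everywhere
$$\lambda^2\omega(\beta)\lesssim\lambda^2\omega(\lambda/|\ell|)+\eta\,\beta_1^2W .$$
Integrating and using (4.1) completes Step 2.

Finally, $\lambda^2\lesssim\omega(\lambda)\lesssim\Omega(\lambda,1-c)$. The two steps therefore give $I\lesssim\lambda^2\Omega(\lambda,1-c)+\eta\,\mathcal E$. For small $\varepsilon$, the last term is absorbed by $\mathcal E$ in (5.1). ∎

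**Proof of the lower bound in (2.3).** Choose a neighbourhood $U_1$ of $q$ that lies in $\{|z|<\varepsilon\}$ in the coordinates attached to each of its points. Let $f:\Delta\to D\cap U_1$ be a $J$-disc with $f(0)=p$ and $f_x(0)=\lambda'v$, where $\lambda'>\sigma$.

Take any $\lambda=\sigma(1+y)$ with $\sigma<\lambda<\min(\lambda',2\sigma)$. Let $c=a/R$, so that $1-c\asymp1-c^2=\kappa$. We have $\Pi(\sigma,c)=0$ and $\sigma^2+ac\sigma=\delta$. Hence $\Pi(\lambda,c)\ge2\delta y$.

Apply Proposition 7 to $\zeta\mapsto f(\lambda\zeta/\lambda')$. Since $\rho\circ f<0$, we get
$$y\lesssim\sigma^2\Omega/\delta=\kappa\,\Omega.$$
By (2.2), this tends to $0$ with $\delta$. So for small $\delta$ we must have $\lambda'\le\sigma(1+C\sigma^2\Omega/\delta)$, and therefore
$$K_{D\cap U_1}(p,v)^2\ge g-C\,\Omega/\delta .$$
By Proposition 4, passing to $K_D^2$ lowers this bound by at most $C\delta^2g=CR^2\lesssim\Omega/\delta$. ∎

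## 6. The upper bound

Fix $\gamma=3/4$, and let $\Delta_j=\{\xi\in\mathbb C:|\xi|<j\}$.

**Lemma 8.** *There is $\tau_0>0$ such that, for $0<\tau\le\tau_0$, there is a $J$-disc $\tau F:\Delta_4\to\mathbb C^n$ with $F(0)=0$, $F_x(0)=v$, $\|F-v\xi\|_{C^{1,\gamma}}\lesssim\tau$, and*
$$\rho(\tau F(\xi))=|\tau\xi-a|^2-R^2+\tau^2e(\xi),\qquad\|e\|_{C^{1,\gamma}}\lesssim\omega_1(\tau).$$

*Proof.* Near $0$, the equation of $J$-discs has the standard form $f_{\bar\xi}=A(f)\overline{f_\xi}$. The matrix $A(z)$ is a smooth function of $J(z)$, and $A(0)=0$.

Let $T$ be the Cauchy–Green operator on $\Delta_4$, corrected by a holomorphic affine function so that $Th(0)=(Th)_\xi(0)=0$. It is a right inverse of $\partial_{\bar\xi}$, and it is bounded from $C^{0,\alpha}$ to $C^{1,\alpha}$ for $0<\alpha<1$. Also $T\xi=|\xi|^2$ and $T\bar\xi=\bar\xi^2/2$.

For $w$ in a fixed bounded subset of $\mathbb C^n$, consider the equation
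$$F_1=w\xi^2+T\big[\tau^{-1}A(\tau F)\overline{F_\xi}\big],\qquad F=v\xi+\tau F_1 .$$
If $\|\tau F_1\|_{C^{1,\gamma}}\le1$, the right side of the first equation has $C^{1,\gamma}$ norm at most a constant $C_1$. So for small $\tau$ it defines a self-map of the closed ball of radius $C_1$ in $C^{1,\gamma}$. This ball is compact and convex in $C^1$. The map is continuous in that topology, because a uniformly convergent sequence that is bounded in $C^{0,\gamma}$ converges in $C^{0,1/2}$. Schauder's theorem gives a fixed point. Then $\tau F$ is a $J$-disc with the first three properties.

Let $A_1=DA(0)$. On bounded sets, $\|\tau^{-1}A(\tau\,\cdot)-A_1\|_{C^1}\lesssim\omega_1(\tau)$. Hence, in $C^{1,\gamma}$,
$$F_1=w\xi^2+P+O(\omega_1(\tau)),\qquad P=T[A_1(v\xi)\bar v].$$
Here $P$ is a homogeneous quadratic polynomial in $\xi,\bar\xi$, independent of $w$ and $\tau$. Taylor's formula for $\rho$ now gives, again in $C^{1,\gamma}$,
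$$\tau^{-2}\big(\rho(\tau F)+\delta+2a\tau\operatorname{Re}\xi\big)=q_1|\xi|^2+2\operatorname{Re}\big((q_2+\partial\rho(w))\xi^2\big)+O(\omega_1(\tau)),$$
where $q_1,q_2$ are bounded and independent of $w$ and $\tau$.

Since $|\partial\rho|\gtrsim1$, we can choose a bounded $w$ with $\partial\rho(w)=-q_2$. By (2.1), applying $\partial_\xi\partial_{\bar\xi}$ to the left side gives $L\rho(\tau F,F_x)$, which tends to $1$ as $\tau\to0$. Passing to the limit in distributions shows that $q_1=1$. ∎

The next lemma is the classical perturbation result for conformal maps, proved with Theodorsen's equation.

**Lemma 9.** *Let $Q$ be $|\xi|^2-1$ or $|\xi|^4-2\operatorname{Re}\xi$. Let $\Phi$ be a fixed Riemann map of $\Delta$ onto $\{Q<0\}$, equal to the identity in the first case. Suppose that $\tilde Q$ is real and $\|\tilde Q-Q\|_{C^{1,\gamma}(\bar\Delta_3)}\le\eta$, with $\eta$ small enough. Then there is a conformal map $\varphi$ of $\Delta$ onto $\{\xi\in\Delta_3:\tilde Q<0\}$ such that*
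$$\|\varphi-\Phi\|_{C^{1,\gamma}(\bar\Delta)}\lesssim\eta,\qquad|\varphi'|\asymp1,\qquad|\tilde Q(\varphi(\xi))|\asymp1-|\xi| .$$

*Proof.* The set $\{Q<0\}$ is convex with real analytic boundary, so $\Phi$ extends conformally past $\bar\Delta$. By the implicit function theorem, $\{\tilde Q<0\}$ is the interior of a curve $\Phi(e^{b(\vartheta)+i\vartheta})$, where $\|b\|_{C^{1,\gamma}}\lesssim\eta$.

Let $\mathcal H$ be the conjugation operator on the circle. It is bounded on $L^2$ and, by Privalov's theorem, on $C^{1,\gamma}$. So the map
$$u\mapsto\mathcal H\big[b(\vartheta+u(\vartheta))\big]$$
preserves a closed ball of radius $C\eta$ in $C^{1,\gamma}$ and is a contraction in the $L^2$ norm. The ball is closed in $L^2$, so there is a fixed point $u$.

Let $h$ be the holomorphic function with boundary values $b(\vartheta+u)+iu$. The map $\xi e^{h(\xi)}$ is $O(\eta)$-close to the identity in $C^{1,\gamma}(\bar\Delta)$, so it is injective. It sends the circle onto the curve $e^{b(\vartheta)+i\vartheta}$. Take $\varphi=\Phi(\xi e^h)$. The last estimate holds because $\tilde Q\circ\varphi$ vanishes on the circle and is $C^1$-close to $Q\circ\Phi$. ∎

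**Proof of the upper bound in (2.3).** We apply Lemmas 8 and 9 in one of two ways.

*Case A: $R\le R_0$, where $R_0$ is a small constant.* Take $\tau=R$ and
$$\tilde Q=R^{-2}\rho(RF)=|\xi-a/R|^2-1+e .$$
After a translation, Lemma 9 applies with $\eta\lesssim\omega_1(R)$. In particular, $\|\varphi'-1\|_{C^{0,\gamma}}\lesssim\omega_1(R)$.

*Case B: $R>R_0$.* For small $\delta$ we have $a\ge R_0/2$. Take
$$\tilde Q=\frac{\rho(\tau F)}{a\tau}+|\xi|^4=|\xi|^4-2\operatorname{Re}\xi+\frac\tau a\big(|\xi|^2+e\big)-\frac\delta{a\tau}.$$
Lemma 9 applies if we fix a small $\tau$, depending on $R_0$, and then take $\delta$ small. In this case $\tau\asymp R\asymp\omega_1(R)\asymp1$ and $\sigma\asymp\kappa\asymp\delta$.

In both cases, $f_*=\tau F\circ\varphi$ is a $J$-disc in $D$, of class $C^{1,\gamma}(\bar\Delta)$. Its function $Y$ is
$$Y_*=\tau\,\big(\theta_{\tau F}(F_x)\circ\varphi\big)\,\varphi' .$$
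Since $\theta_{\tau F}(F_x)=v+O(\tau)$ in $C^{0,\gamma}$, we have $|Y_*|\asymp R$, and the $\gamma$-Hölder seminorm of $Y_*$ is $\lesssim R\,\omega_1(R)$.

In both cases also $-\tilde Q(0)\asymp\kappa$. Hence $\varphi^{-1}(0)=-ce^{i\alpha}$ for some real $\alpha$ and some $c\in[0,1)$ with $1-c\asymp\kappa$. Put
$$m(\zeta)=e^{i\alpha}\frac{\zeta-c}{1-c\zeta},\qquad f=f_*\circ m .$$
Then $f(0)=p$ and $f_x(0)=\lambda e^{i\alpha'}v$ for some $\lambda>0$ and real $\alpha'$. So $K_D(p,v)\le1/\lambda$.

Let $\psi,Y,\beta$ be the functions attached to $f$, and let $Z=\ell^2Y$. Then
$$Z=e^{i\alpha}(1-c^2)\,Y_*\circ m,\qquad|m-m(0)|\lesssim\kappa/|\ell| .$$
Consequently
$$|Z|\asymp|Z_0|=\lambda\asymp\sigma,\qquad\beta\lesssim\frac\sigma{|\ell|}\lesssim R,\qquad|Z-Z_0|\lesssim\sigma\,\omega_1(R)\Big(\frac\kappa{|\ell|}\Big)^{3/4}.$$

The functions $\psi$, $\psi_{\zeta\bar\zeta}$, $Z$ and $Z_{\bar\zeta}$ are continuous on $\bar\Delta$. So (4.4) and (4.6) hold: apply them to dilates of $\psi$ and $Z$, and pass to the limit. Note that $-\operatorname{Re}\psi_\zeta(0)\le a\lambda$. Using (2.5) and (4.3), and then (4.1) and (2.2), we get
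$$\begin{aligned}\mathrm M[W\psi]&\le\Pi(\lambda,c)+C\sigma^2\int\omega\Big(\frac\sigma{|\ell|}\Big)d\nu+C\int|Z-Z_0|^2d\nu\\
&\le\Pi(\lambda,c)+C\sigma^2\big(\Omega+\kappa\,\omega_1(R)^2\big)\\
&\le\Pi(\lambda,c)+C\sigma^2\Omega .\end{aligned}$$

In Case A, $\psi=0$ on the circle. In Case B, on the circle,
$$|\psi|=a\tau\,|\varphi\circ m|^4\lesssim\kappa^4/W^2 .$$
Since $\mathrm M[W^{-1}]=(1-c^2)^{-1}$, this gives $|\mathrm M[W\psi]|\lesssim\kappa^3\lesssim\sigma^2\Omega$.

In both cases, then, (2.4) yields
$$\delta(\lambda^2g-1)\ge\Pi(\lambda,c)\ge-C\sigma^2\Omega .$$
As $\lambda\asymp\sigma$, we conclude that
$$K_D(p,v)^2\le\lambda^{-2}\le g+C\,\Omega/\delta.$$
This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

**(a)** Here $L\rho(p,v)=|v|^2$. Multiplying $v$ by a unimodular constant, assume $\partial\rho(v)=\langle v,p\rangle=-a\le0$.

Let $\lambda=1/K_D(p,v)$. By Montel's theorem, there is a holomorphic map $f:\Delta\to\bar D$ with $f(0)=p$ and $f'(0)=\lambda v$. The domain $D$ lies in the unit ball, whose squared metric at $(p,v)$ equals $g$. Together with (2.3), this gives
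$$0\le1-\lambda/\sigma\lesssim\kappa\,\Omega.$$
Hence $\lambda\asymp\sigma$, and $c=a\lambda/\delta$ satisfies $0\le c\le a/R$ and $1-c\asymp\kappa$. By (2.4), $\Pi(\lambda,c)=\delta(\lambda^2g-1)$.

Put $f^0=\lambda v\zeta/\ell$. The bounded holomorphic map $\ell\,(f-p-f^0)$ vanishes to second order at $0$. Write
$$|f|^2-1=-\delta+2\operatorname{Re}\langle f-p,p\rangle+|f-p|^2 .$$
Parseval's identity gives
$$0\ge \mathrm M[W\,\rho\circ f]=\Pi(\lambda,c)+\mathrm M\Big[W\big(|f-p-f^0|^2+|f_1|^{2+s}\big)\Big].$$

On the circle, $|f^0_1|\asymp\sigma/|\ell|\lesssim1$. At each point, one of $|f_1|$ and $|f_1-f_1^0|$ is at least $|f_1^0|/2$. So the last mean is
$$\gtrsim \mathrm M\big[W|f^0_1|^{2+s}\big]\asymp\sigma^2\,\mathrm M\big[(\sigma/|\ell|)^s\big]\asymp\sigma^2\Omega .$$
Thus $\delta(1-\lambda^2g)\gtrsim\sigma^2\Omega$. Dividing by $\delta\lambda^2$ gives $K_D^2-g\gtrsim\Omega/\delta\asymp E_s$.

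**(b)** The unit ball $\mathbb B\subset\mathbb C^n$ and the half-ball $\mathbb B^+=\mathbb B\cap\{\operatorname{Re}z_1>0\}$ have the same germ at $e_1=(1,0,\dots,0)$. They retract holomorphically onto the disc and the half-disc in the $z_1$-axis. The map $\zeta\mapsto1/\zeta-\zeta$ sends the half-disc conformally onto the right half-plane. Hence, for $0<x<1$,
$$K_{\mathbb B^+}(xe_1,e_1)^2-K_{\mathbb B}(xe_1,e_1)^2=\frac{(1+x^2)^2}{4x^2(1-x^2)^2}-\frac1{(1-x^2)^2}=\frac1{4x^2}.$$
This tends to $1/4$ as $x\to1$. So no single expression approximates both squared metrics with remainder $o(|v|^2)$. ∎
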